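# Dominance of assigned roots for linear equations with several delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the characteristic function of a scalar linear equation with finitely many delays, under the assumption that it has as many real roots as its degree allows, counted with multiplicity. We prove that the largest of these roots is dominant for all values of the delays if and only if the nondelayed polynomial has at least as many coefficients as the delayed polynomials together. This proves and extends a conjecture of Mazanti on multiplicity-induced dominance, and it establishes dominance of coexisting real roots for single-delay equations of every order. We also prove the conjecture from the same work on complex conjugate roots, through an exact count of the roots to their right.

**Keywords.** Time-delay systems, quasipolynomials, pole placement, multiplicity-induced dominance.

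**2020 Mathematics Subject Classification.** 34K20, 93C43, 93B55, 30C15.

## 1. Introduction

The exponential stability of the equation $\sum_{k=0}^\ell P_k(\frac{d}{dt})\,y(t-\tau_k)=0$ is governed by the roots of the quasipolynomial
$$\Delta(s)=\sum_{k=0}^{\ell}P_k(s)e^{-\tau_k s},\qquad 0=\tau_0<\tau_1<\dots<\tau_\ell .\tag{1.1}$$
Here $\ell\ge1$, the $P_k$ are real polynomials with $\deg P_k\le d_k$, and $P_0$ is monic of degree $d_0$. Throughout the paper, we set
$$a=d_0+1,\qquad b=\sum_{k=1}^{\ell}(d_k+1),\qquad N=a+b,\qquad D=N-1 .$$
The $D$ free coefficients of $\Delta$ can be used to assign $D$ roots. A root is *dominant* if no root has a larger real part, and an assignment determines the decay rate only if one of the assigned roots is dominant. Three kinds of assignment have been studied.

The first is a real root of multiplicity $D$. For $\ell=1$ and $d_1\le d_0$, such a root is dominant [1, Theorem 5.23], a property called multiplicity-induced dominance (MID). The proof, developed in [2, 3], reduces $\Delta$ to a Kummer function and applies Hille's method [4] to its second-order differential equation. For several delays, MID was proved for $(d_0,d_1,d_2)=(1,0,0)$ in [5], and results on planar systems are reported in [1, Section 7.13]. Conjecture 7.1 of [1] predicts MID whenever $d_0\ge \ell-1+\sum_{k\ge1}d_k$, that is, whenever $a\ge b$.

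The second consists of $D$ distinct real roots. Dominance of the largest one, called coexisting real roots-induced dominance (CRRID), is known for one delay when $d_1=0$ [6] and in some cases of low order, such as $d_0=d_1=1$ (see [7] and the references therein). A general result is requested in [1, Section 7.17]. With one delay, this assignment amounts to rational interpolation of the exponential, whose A-acceptability was studied in [8].

The third is a pair of complex conjugate roots of multiplicity $n$, with $\ell=1$, $d_0=n$, and $d_1=n-1$. Dominance is known for $n=2$ (see [9] and [1, Section 5.4]). It is conjectured in [1, Section 7.15] to hold for all even $n$ and, for odd $n$, only up to the first singularity of the coefficients.

This paper settles these three questions. Section 2 states the results, and Section 3 contains preliminaries on a determinant representing $\Delta$. Real roots are treated in Section 4, where we scale all delays simultaneously and exhibit an indefinite quadratic form that grows along the scaling. Section 5 treats complex conjugate roots, and Sections 6 and 7 present examples and remaining questions.

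## 2. Statement of the main results

**Theorem 2.1.** *Let $s_1\ge s_2\ge\dots\ge s_D$ be real numbers.*

*(a) For every choice of delays, there is a unique $\Delta$ of the form (1.1) such that $\Delta(s)/\prod_{i=1}^D(s-s_i)$ is entire. The zeros of this quotient, called unassigned roots, are nonreal.*

*(b) Assume that $a\ge b$. Then, for every choice of delays, every unassigned root $s$ satisfies*
$$\operatorname{Re}s<\sigma,\qquad\text{where}\quad \sigma=\frac{1}{a+1}\Bigl(s_1+\sum_{i=1}^{a}s_i\Bigr)\le s_1 .$$
*The only exception is the case $\ell=1$, $d_0=d_1$, $s_1=s_D$, in which $\operatorname{Re}s=s_1$.*

*(c) Assume that $a<b$, and let $\tau>0$. If $\tau_1,\dots,\tau_\ell$ are all close enough to $\tau$, then $\Delta$ has a root with real part larger than $s_1$.*

*In particular, $s_1$ is dominant for all delays if and only if $a\ge b$.*

Taking $s_1=s_D$ gives Conjecture 7.1 of [1] and its converse. Taking $\ell=1$ gives CRRID for all retarded and neutral single-delay equations, with arbitrary multiplicities.

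When $a<b$, it is asked in [1, Section 7.14] whether MID can still hold for some delays. The answer is positive for all equations of retarded type.

**Proposition 2.2.** *Assume that $d_k<d_0$ for all $k\ge1$ and that $s_1=s_D$. Choose $\tau_1>0$ arbitrarily, and then each $\tau_k$ large enough in terms of $\tau_1,\dots,\tau_{k-1}$. Then every unassigned root satisfies $\operatorname{Re}s<s_1$.*

We now turn to complex roots. Given $n\geq 1$, $\sigma_0\in\mathbb R$, and $\theta_1,\dots,\theta_n\ge0$, set
$$\Omega(s)=\prod_{j=1}^n\bigl((s-\sigma_0)^2+\theta_j^2\bigr),\qquad w(\xi)=\prod_{j=1}^n(\xi^2-\theta_j^2),\qquad L=\prod_{j=1}^n\Bigl(-\frac{d^2}{dt^2}-\theta_j^2\Bigr).$$
The eigenvalues of $L$ are those on $(0,\tau)$ with the Dirichlet conditions $f^{(k)}(0)=f^{(k)}(\tau)=0$ for $0\le k<n$.

**Theorem 2.3.** *Let $\tau>0$, and consider quasipolynomials $\Delta(s)=P(s)+Q(s)e^{-\tau s}$ with real coefficients, $P$ monic of degree $n$, and $\deg Q\le n-1$.*

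*(a) There is such a $\Delta$ with $\Delta/\Omega$ entire if and only if $0$ is not an eigenvalue of $L$, and it is then unique.*

*(b) In this case, $\Delta/\Omega$ has no zero with $\operatorname{Re}s=\sigma_0$. The number of its zeros with $\operatorname{Re}s>\sigma_0$ equals the number of negative eigenvalues of $L$, both counted with multiplicity.*

*(c) Let $\tau_*\in(0,+\infty]$ be the first delay for which $\Delta$ does not exist. The roots $\sigma_0\pm i\theta_j$ are dominant if and only if $\tau<\tau_*$. Moreover, $\tau_*=+\infty$ if and only if $w\ge0$ on $\mathbb R$.*

If all $\theta_j$ equal $\theta>0$, then $\tau_*=+\infty$ for even $n$. For odd $n$, rescaling gives $\tau_*=\gamma_n/\theta$ for some finite $\gamma_n$, with $\gamma_1=\pi$. By (a) and compactness, the coefficients of $\Delta$ blow up exactly where $\Delta$ fails to exist. This proves the conjecture of [1, Section 7.15].

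## 3. Preliminary results

### 3.1. The Harish-Chandra–Itzykson–Zuber function

For $\lambda,x\in\mathbb C^n$, let $V(x)=\prod_{i<j}(x_j-x_i)$ and
$$H(\lambda;x)=\frac{\det(e^{\lambda_ix_j})_{i,j=1}^n}{V(\lambda)V(x)} .$$
This function is entire, and symmetric in $\lambda$ and in $x$. Commas inside its arguments denote concatenation of lists. The formula of [10, 11] states that
$$H(\lambda;x)=C_n\int_{U(n)}\exp\Bigl(\sum_{j}x_j\,(W\operatorname{diag}(\lambda)W^*)_{jj}\Bigr)dW,\tag{3.1}$$
where $dW$ is the Haar measure and $C_n>0$. In particular, $H>0$ for real arguments.

We also use the FKG inequality [12] in its continuous form [13]. Suppose that a compactly supported probability density $\rho$ on $\mathbb R^m$ satisfies $\rho(u\vee v)\rho(u\wedge v)\ge\rho(u)\rho(v)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Then continuous, coordinatewise nondecreasing functions have nonnegative covariance.

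**Lemma 3.1.** *Let $n\ge2$, $\lambda_1\le\dots\le\lambda_n$, and $x\in\mathbb R^n$. Write $\partial_j=\partial/\partial x_j$ and $\lambda'=(\lambda_2,\dots,\lambda_n)$.*

*(a) If $x$ has $r$ zero entries and $x_j$ is one of them, then $\partial_j\log H(\lambda;x)\ge(\lambda_1+\dots+\lambda_r)/r$. The inequality is strict if $r<n$ and $\lambda_1<\lambda_n$.*

*(b) For $j\ne k$, we have $\partial_j\partial_k\log H(\lambda;x)\le0$.*

*(c) For $y\in\mathbb R^{n-2}$ and $p\geq 0$, we have*
$$\frac{H(\lambda;y,p,p)}{H(\lambda;y,0,0)}\le\left(\frac{H(\lambda';y,p)}{H(\lambda';y,0)}\right)^2 .$$

*Proof.* (a) By symmetry and (3.1), $r\,\partial_j\log H$ is the mean of a sum of $r$ diagonal entries of $W\operatorname{diag}(\lambda)W^*$, with respect to a probability measure of full support. Such a sum is at least $\lambda_1+\dots+\lambda_r$. If $r<n$ and $\lambda_1<\lambda_n$, it is strictly larger at some permutation matrix, hence on an open set.

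(b) By continuity and symmetry, we may assume that the $\lambda_i$ are distinct and that $(j,k)=(1,n)$. Let $\Sigma(\mu)$ denote the sum of the entries of $\mu$. Factoring $e^{\lambda_ix_n}$ out of row $i$ and subtracting consecutive rows gives the classical branching formula
$$V(\lambda)H(\lambda;x)=\int_{\lambda_i\le\mu_i\le\lambda_{i+1}}e^{x_n(\Sigma(\lambda)-\Sigma(\mu))}\,V(\mu)H(\mu;x_1,\dots,x_{n-1})\,d\mu .$$
Iterating it shows that $V(\lambda)H(\lambda;x)$ is the integral of $\exp\sum_{m=1}^n x_m\bigl(\Sigma(\mu^m)-\Sigma(\mu^{m-1})\bigr)$ over the Gelfand–Tsetlin polytope
$$\bigl\{(\mu^1,\dots,\mu^{n-1}) : \mu^m\in\mathbb R^m,\ \mu^{m+1}_i\le\mu^m_i\le\mu^{m+1}_{i+1}\bigr\},$$
where $\mu^n=\lambda$ and $\Sigma(\mu^0)=0$. This polytope is stable under $\vee$ and $\wedge$, and the integrand is the exponential of an affine function. The FKG inequality therefore applies to the normalized integrand and yields
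$$\partial_1\partial_n\log H=-\operatorname{Cov}\bigl(\mu^1_1,\Sigma(\mu^{n-1})\bigr)\le0 .$$

(c) By continuity, assume that the $\lambda_i$ are distinct, and that so are the entries of $(y,0,p)$. By (b), the function $g(q)=H(\lambda;y,p,q)/H(\lambda;y,0,q)$ is nonincreasing. Expanding both determinants along their last column, the terms in $e^{\lambda_1q}$ dominate as $q\to-\infty$. Hence $g(-\infty)=H(\lambda';y,p)/H(\lambda';y,0)$. The left-hand side in (c) equals $g(p)g(0)$, which is at most $g(-\infty)^2$. ∎

### 3.2. Factorization of the characteristic function

Let $x^*\in\mathbb R^N$ be the nondecreasing list in which each $\tau_k$, $0\le k\le \ell$, appears $d_k+1$ times. Set
$$F(z)=H(-s_1,\dots,-s_D,z;\,x^*).\tag{3.2}$$

**Lemma 3.2.** *Theorem 2.1(a) holds, and $\Delta(s)=c\,F(-s)\prod_{i=1}^D(s-s_i)$ for some $c\neq0$. Moreover, $\deg P_k=d_k$ for every $k$, and $F$ has infinitely many zeros.*

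*Proof.* Let $\mathcal Q$ be the space of all sums $\sum_kP_k(s)e^{-\tau_ks}$ with $\deg P_k\le d_k$. By the Pólya–Szegő bound [14, Part Three, Problem 206.2], a nonzero element of $\mathcal Q$ has at most $D$ real roots, and fewer if $\deg P_k<d_k$ for some $k$. It has infinitely many complex roots if at least two of the $P_k$ are nonzero.

Take divided differences in the columns and in the first $D$ rows of the determinant defining $F$. This writes $F(z)\prod_i(z+s_i)$ as a determinant in which only the last row depends on $z$. That row consists of the divided differences $[x_1^*,\dots,x_j^*]$ of $u\mapsto e^{zu}$. Thus $F(-s)\prod_i(s-s_i)$ belongs to $\mathcal Q$.

This function is nonzero, since $F>0$ on $\mathbb R$, and it has $D$ real roots. Its polynomials therefore have exact degrees $d_k$, and it can be normalized to the form (1.1). The difference of two solutions has $D$ real roots and $\deg P_0<d_0$, so it vanishes. ∎

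## 4. Dominance of real roots

### 4.1. Scaling the delays

Fix $\lambda\in\mathbb R^N$ and $z\in\mathbb C$, and write $\lambda'=(\lambda_2,\dots,\lambda_N)$ and $h(x)=H(\lambda;x)$. For $x\in\mathbb R^N$, let $x^{k\to j}$ be the list obtained from $x$ by replacing its $k$th entry by $x_j$. Define
$$R_{jk}=\frac{h(x^{k\to j})}{h(x)},\qquad U_j=\frac{H(\lambda,z;x,x_j)}{h(x)},\qquad c_j=H\bigl(\lambda';(x_i)_{i\ne j}\bigr).$$
These are smooth functions of $x$, with $R_{jk}>0$, $R_{jj}=1$, and $c_j>0$. We denote by $\Theta=\sum_ix_i\partial_i$ the generator of the scaling $x\mapsto tx$.

**Lemma 4.1.** *For every $x\in\mathbb R^N$ and every $j$, we have*
$$\Theta U_j=(zx_j-N)U_j+\sum_{k=1}^NR_{jk}U_k,\tag{4.1}$$
$$H(\lambda',z;x)=\sum_{k=1}^Nc_kU_k.\tag{4.2}$$

*Proof.* By continuity, assume that the entries of $x$ are distinct, and that so are those of $(\lambda,z)$. Set $\Pi(y)=\prod_i(y-x_i)$ and $\omega=\prod_i(z-\lambda_i)$. Let $\mathcal V$ be the span of the functions $y\mapsto e^{\lambda_iy}$. Since $h(x)\neq0$, it has a basis $\phi_1,\dots,\phi_N$ with $\phi_k(x_j)=\delta_{jk}$. Cramer's rule gives
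$$\phi_k(y)=\frac{h(x_1,\dots,x_{k-1},y,x_{k+1},\dots,x_N)}{h(x)}\prod_{i\ne k}\frac{y-x_i}{x_k-x_i}.\tag{4.3}$$
Hence the numbers $K_{jk}=\phi_k'(x_j)$ satisfy
$$K_{jk}=\frac{\Pi'(x_j)}{\Pi'(x_k)}\,\frac{R_{jk}}{x_j-x_k}\qquad(j\ne k).\tag{4.4}$$

Consider the interpolation error $f(y)=e^{zy}-\sum_ke^{zx_k}\phi_k(y)$. By the Schur complement formula, $f(y)=\omega\,\Pi(y)H(\lambda,z;x,y)/h(x)$. Therefore
$$\psi_j:=f'(x_j)=\omega\,\Pi'(x_j)U_j .$$
Both $f'-zf$ and $\partial_if$ belong to $\mathcal V$, so they are determined by their values at the nodes. This gives $f'-zf=\sum_k\psi_k\phi_k$ and, by differentiating the identities $f(x_k)=0$, also $\partial_if=-\psi_i\phi_i$. Consequently,
$$\Theta\psi_j=x_jf''(x_j)-\sum_kx_k\psi_kK_{jk}=zx_j\psi_j+\sum_{k\ne j}(x_j-x_k)K_{jk}\psi_k .$$
Since $\Pi'(x_j)$ is homogeneous of degree $N-1$ in $x$, (4.1) follows from (4.4).

Now let $\Phi(g)=\sum_kc_kg(x_k)/\Pi'(x_k)$. Expanding the determinant along its last row gives
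$$\Phi(e^{\zeta\,\cdot})=H(\lambda',\zeta;x)\prod_{i\ge2}(\zeta-\lambda_i).$$
The function $f'-\lambda_1f$ equals $(z-\lambda_1)e^{zy}$ plus a combination of the $e^{\lambda_iy}$ with $i\ge2$. Hence $\Phi(f'-\lambda_1f)=\omega H(\lambda',z;x)$. On the other hand, $f$ vanishes at the nodes, so $\Phi(f'-\lambda_1f)=\omega\sum_kc_kU_k$. This proves (4.2). ∎

The key estimate involves the quantities
$$\alpha_{jk}=\frac{R_{jk}R_{k1}}{R_{j1}},\qquad\beta_{jk}=\frac{R_{1k}R_{kj}}{R_{1j}},\qquad m_j=(\partial_j\log h)(x^{j\to1}).$$
Note that $\alpha_{jk}=\beta_{jk}=1$ if $x_k=x_1$ or $x_k=x_j$.

**Lemma 4.2.** *If $x\in[0,+\infty)^N$, $x_1=0$, and $j\ne1$, then*
$$\Theta\log\frac{R_{j1}}{R_{1j}}\ \ge\ 2x_jm_j+\sum_{k=1}^N(\alpha_{jk}+\beta_{jk}-2).$$

*Proof.* By continuity, assume again that $\lambda$ and $x$ have distinct entries, and keep the notation of the previous proof.

*Step 1: An identity.* As for $f$, we have $\phi_r'=\sum_kK_{kr}\phi_k$ and $\partial_k\phi_r=-K_{kr}\phi_k$. Thus
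$$\phi_r''(x_i)=\sum_kK_{ik}K_{kr},\qquad \Theta K_{ir}=\sum_k(x_i-x_k)K_{ik}K_{kr}.$$
Since $x_1=0$, it follows that
$$\Theta K_{j1}=\sum_k(x_j-x_k)K_{jk}K_{k1},\qquad\Theta K_{1j}=\sum_k(x_j-x_k)K_{1k}K_{kj}-x_j\phi_j''(0).$$
Divide these equalities by $K_{j1}$ and $K_{1j}$, respectively. In both sums, the term $k=1$ becomes $x_jK_{11}$ and the term $k=j$ vanishes. By (4.4), the other terms become $\frac{x_j}{x_k}\alpha_{jk}$ in the first sum and $-\frac{x_j}{x_k}\beta_{jk}$ in the second. By (4.3),
$$\frac{\phi_j''(0)}{\phi_j'(0)}=2m_j-2\sum_{k\ne1,j}\frac1{x_k}.$$
The ratios $K_{j1}/K_{1j}$ and $R_{j1}/R_{1j}$ differ by a factor homogeneous of degree $0$. Subtracting the two equalities, we obtain
$$\Theta\log\frac{R_{j1}}{R_{1j}}=2x_jm_j+\sum_{k\ne1,j}\frac{x_j}{x_k}(\alpha_{jk}+\beta_{jk}-2).\tag{4.5}$$

*Step 2: Signs.* Fix $k\neq 1,j$. By the symmetry of $h$, both $\alpha_{jk}$ and $\beta_{jk}$ have the form
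$$\frac{G(0,x_j)\,G(x_k,x_k)}{G(0,x_k)\,G(x_k,x_j)}=\exp\Bigl(-\int_0^{x_k}\!\!\int_{x_k}^{x_j}\partial_p\partial_q\log G(p,q)\,dq\,dp\Bigr).$$
For $\alpha_{jk}$, the function $G(p,q)$ is $h$ with the entries $x_1,x_k$ replaced by $p,q$. For $\beta_{jk}$, the replaced entries are $x_k,x_j$. By Lemma 3.1(b), $\alpha_{jk}$ and $\beta_{jk}$ are at least $1$ if $x_j>x_k$, and at most $1$ if $x_j<x_k$. In both cases,
$$\Bigl(\frac{x_j}{x_k}-1\Bigr)(\alpha_{jk}+\beta_{jk}-2)\ge0,$$
and (4.5) gives the conclusion. ∎

### 4.2. Proof of Theorem 2.1

Part (a) was proved in Lemma 3.2. The exceptional case of (b) is the neutral case of [1, Theorem 5.23], so we exclude it. Replacing $\Delta(s)$ by $\Delta(s+s_1)$, we assume that $s_1=0$.

Let $a\ge b$ and suppose, for a contradiction, that $F(z)=0$ and $\operatorname{Re}z\le-\sigma$. We apply Section 4.1 with
$$\lambda=(-s_1,-s_1,-s_2,\dots,-s_D),$$
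so that $F(z)=H(\lambda',z;x^*)$. Let $B=\{j : x_j^*>0\}$, which has $b$ elements, and define
$$e_j=\frac{R_{1j}}{R_{j1}},\qquad E=a|U_1|^2-\sum_{j\in B}e_j|U_j|^2 .$$

*Step 1: $E(x^*)\le0$.* At $x^*$, identity (4.2) reads $ac_1U_1+\sum_{j\in B}c_jU_j=0$. Apply Lemma 3.1(c) with $p=x_j^*$ and with $y$ obtained from $x^*$ by deleting the entries $1$ and $j$. It gives $1/e_j\le(c_1/c_j)^2$. By the Cauchy–Schwarz inequality,
$$a^2|U_1|^2\le b\sum_{j\in B}\frac{c_j^2}{c_1^2}|U_j|^2\le a\sum_{j\in B}e_j|U_j|^2 .$$

*Step 2: A differential inequality.* Let $x=tx^*$ with $t>0$. Since $a$ entries of $x$ vanish, (4.1) becomes
$$\Theta U_1=-bU_1+\sum_{k\in B}R_{1k}U_k,\qquad \Theta U_j=(zx_j-N)U_j+aR_{j1}U_1+\sum_{k\in B}R_{jk}U_k\quad(j\in B).\tag{4.6}$$
Because $e_jR_{j1}=R_{1j}$, the terms in $\operatorname{Re}(\overline{U_1}U_j)$ cancel in $\Theta E$. We are left with
$$\Theta E=-2ab|U_1|^2+\sum_{j\in B}e_j|U_j|^2\Bigl(2N-2x_j\operatorname{Re}z+\Theta\log\frac{R_{j1}}{R_{1j}}\Bigr)-2\operatorname{Re}\sum_{j,k\in B}e_jR_{jk}\overline{U_j}U_k .$$
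To handle the last term, introduce
$$S=\sum_{j,k\in B}R_{1j}R_{jk}R_{k1}\left|\frac{U_j}{R_{j1}}-\frac{U_k}{R_{k1}}\right|^2\ge0 .$$
Expanding the squares gives
$$S=\sum_{j\in B}e_j|U_j|^2\sum_{k\in B}(\alpha_{jk}+\beta_{jk})-2\operatorname{Re}\sum_{j,k\in B}e_jR_{jk}\overline{U_j}U_k .$$
In Lemma 4.2, only the indices $k\in B$ contribute to the sum. Combining that lemma with the expressions for $\Theta E$ and $S$, we get
$$\Theta E+2bE\ \ge\ 2\sum_{j\in B}e_j|U_j|^2\bigl(a-b+x_j(m_j-\operatorname{Re}z)\bigr)+S.\tag{4.7}$$
The list $x^{j\to1}$ has $a+1$ zero entries, so Lemma 3.1(a) yields $m_j\ge-\sigma\ge\operatorname{Re}z$. All terms on the right-hand side of (4.7) are therefore nonnegative.

*Step 3: Conclusion of (b).* By (4.7), the function $t\mapsto t^{2b}E(tx^*)$ is nondecreasing. It vanishes at $t=0$ and is nonpositive at $t=1$ by Step 1. It is thus zero on $[0,1]$, and so is the right-hand side of (4.7). For small $t>0$, no $U_j$ vanishes, since $U_j(0)>0$. For such $t$ we conclude that $a=b$, $m_j=-\sigma$, and $S=0$.

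If $b=1$, then $\ell=D=1$ and $d_0=d_1=0$, which is the exceptional case. Otherwise $a+1<N$, and the strict inequality in Lemma 3.1(a) forces $\lambda=0$, that is, $s_1=s_D$. Then $h$ is constant and all $R_{jk}$ equal $1$. Hence $S=0$ means that the $U_j$, $j\in B$, coincide for small $t$, and (4.6) gives $z(x_j-x_k)=0$ for $j,k\in B$. As $z$ is nonreal, we get $\ell=1$. This is again the exceptional case, and (b) follows.

*Step 4: Proof of (c).* Let $a<b$, and let $\overline F$ be given by (3.2) with $x^*$ replaced by the list of $a$ zeros and $b$ copies of $\tau$. By Lemma 3.2, $\overline F(-s)$ has infinitely many zeros. They are roots of a quasipolynomial $P(s)+Q(s)e^{-\tau s}$ with $\deg P=a-1<b-1=\deg Q$. Along these roots, $e^{\tau\operatorname{Re}s}=|Q(s)/P(s)|\to+\infty$, so one of them satisfies $\operatorname{Re}s>s_1$. As all delays tend to $\tau$, $F$ converges to $\overline F$ locally uniformly, and Hurwitz's theorem concludes the proof. ∎

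**Remark 4.3.** For Conjecture 7.1 of [1] alone, one has $\lambda=0$. Then $R_{jk}=e_j=1$, $m_j=0$, and the $c_j$ are all equal, so the proof of dominance needs neither Lemma 3.1(b)–(c) nor Lemma 4.2.

### 4.3. Proof of Proposition 2.2

Let $s_1=0$. The divided difference $G(z)=[x_1^*,\dots,x_N^*]e^{z\,\cdot}$ vanishes to order $D$ at $0$, and $G(-s)$ belongs to $\mathcal Q$. By Lemma 3.2, $G(z)$ is a nonzero multiple of $z^DF(z)$.

We argue by induction on $\ell$, the case $\ell=1$ being contained in Theorem 2.1(b). Let $y\in\mathbb R^M$ be the list associated with $\tau_0,\dots,\tau_{\ell-1}$, and set $r=d_\ell+1$, so that $r\le d_0<M$. After rescaling, we must show that $F$ has no zero with $\operatorname{Re}z\le0$ when $x^*=(\varepsilon y,1,\dots,1)$ and $\varepsilon>0$ is small.

Suppose that such zeros $z$ exist along a sequence $\varepsilon\to0$. By Theorem 2.1(b) with $(a,b)=(M,r)$, there is no such zero for $\varepsilon=0$, so $|z|\to\infty$. Put $g(u)=(u-1)^{-r}$ and $G_j(\zeta)=[y_1,\dots,y_j]e^{\zeta\,\cdot}$. We write $G$ as a sum of residues, separate the residue at $1$, and apply Leibniz's rule to the rest:
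$$G(z)=\sum_{j=1}^M\varepsilon^{1-j}G_j(\varepsilon z)\,[\varepsilon y_j,\dots,\varepsilon y_M]g+O(|z|^{r-1}).\tag{4.8}$$
The divided differences of $g$ are bounded, and the one for $j=M$ tends to $(-1)^r$.

On $\operatorname{Re}\zeta\le0$, we have $|G_j(\zeta)|\le C|\zeta|^{j-1}$ for $|\zeta|\le1$ and $|G_j(\zeta)|\le C|\zeta|^{d_0}$ for $|\zeta|\ge1$. For $j=M$, the reverse inequalities hold with another positive constant, by the induction hypothesis and the assumption $d_k<d_0$.

The term $j=M$ in (4.8) therefore has modulus at least a positive constant times $|z|^{d_0}$. Relative to it, each term with $j<M$ is $O(|z|^{-1}+\varepsilon)$, and the remainder is $O(|z|^{-1})$. Hence $G(z)\neq0$ for small $\varepsilon$, a contradiction. ∎

## 5. The case of complex conjugate roots

Theorem 2.3(b) is modeled on Krein's theorem, which counts the zeros of an orthogonal entire function by the negative eigenvalues of a truncated convolution operator (see [15]). For equal frequencies, the existence of $\Delta$ for even $n$ corresponds to the existence of the kissing polynomials of even degree, proved in [16]. The proof below is direct and uses neither result.

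*Proof of Theorem 2.3.* We assume that $\sigma_0=0$. The quadratic form of $L$ on the complex Sobolev space $H_0^n(0,\tau)$ is
$$q(f)=\frac1{2\pi}\int_{\mathbb R}w(\xi)|\widehat f(\xi)|^2d\xi .$$
Call a smooth function on $[0,\tau]$ *admissible* if it satisfies the Dirichlet conditions. For such a function, integration by parts gives $q(f)=\int_0^\tau\overline f\,Lf$ and
$$2\operatorname{Re}\int_0^\tau\overline f\,Lf'\,dt=|f^{(n)}(\tau)|^2-|f^{(n)}(0)|^2.\tag{5.1}$$
Let $\mathcal V$ be the $2n$-dimensional space of solutions of $Lf=0$, and set
$$\Phi(f)=\bigl[P(-\tfrac d{dt})f\bigr](0)+\bigl[Q(-\tfrac d{dt})f\bigr](\tau).$$
Then $\Phi(t\mapsto e^{-st})=\Delta(s)$, so $\Delta/\Omega$ is entire if and only if $\Phi$ vanishes on $\mathcal V$. For admissible $f$, we have $\Phi(f)=(-1)^nf^{(n)}(0)$.

*Step 1: Proof of (a).* If $0$ is not an eigenvalue, the $2n$ Dirichlet functionals form a basis of the dual of $\mathcal V$, which gives existence and uniqueness.

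Conversely, assume that $\Delta$ exists, and let $f\in\mathcal V$ be admissible. Then $f^{(n)}(0)=0$, and (5.1) gives $f^{(n)}(\tau)=0$. Thus $f'$ is also an admissible element of $\mathcal V$. By induction, all derivatives of $f$ vanish at $0$, so $f=0$.

For the next two steps, set $F=\Delta/\Omega$. Since $\Delta(s)\sim s^n$ at infinity in $\operatorname{Re}s\ge0$, the function $F$ has finitely many zeros in this half-plane. Let $p$ be the monic polynomial with these zeros, $\kappa=\deg p$, and $\iota$ the number of negative eigenvalues of $L$.

*Step 2: $F$ has no imaginary zero, and $\kappa\le\iota$.* The functional $\Phi$ vanishes on the $(2n+\kappa)$-dimensional space $\mathcal W$ of solutions of $p(-\frac d{dt})Lf=0$. Let $\mathcal W_0$ be its subspace of admissible functions. Since $0$ is not an eigenvalue, $\mathcal W=\mathcal W_0\oplus\mathcal V$, and $L$ maps $\mathcal W_0$ isomorphically onto $\ker p(-\frac d{dt})$.

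Define $A\colon\mathcal W_0\to\mathcal W_0$ by $LAf=Lf'$. Its eigenvalues are the opposites of the roots of $p$. Every $f\in\mathcal W_0$ satisfies $f^{(n)}(0)=0$, so (5.1) gives
$$2\operatorname{Re}\int_0^\tau\overline f\,LAf\,dt=|f^{(n)}(\tau)|^2.\tag{5.2}$$
If $Af=-sf$ with $\operatorname{Re}s=0$, then $f^{(n)}(\tau)=0$ by (5.2). The function $f'+sf$ is then an admissible element of $\mathcal V$, so it vanishes. Since $f(0)=0$, we get $f=0$. Thus $F$ has no imaginary zero.

It follows that $e^{uA}f\to0$ as $u\to+\infty$, for every $f\in\mathcal W_0$. By (5.2), $q(e^{uA}f)$ is nondecreasing in $u$, so $q\le0$ on $\mathcal W_0$. Since $0$ is not an eigenvalue, we deduce that $\kappa=\dim\mathcal W_0\le\iota$.

*Step 3: $\iota\le\kappa$.* The polynomial
$$P(s)P(-s)-Q(s)Q(-s)=P(s)\Delta(-s)-Q(-s)e^{\tau s}\Delta(s)$$
is divisible by the even polynomial $\Omega$. Comparing leading terms, it equals $(-1)^n\Omega$. At $s=i\xi$, this reads
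$$w=|P|^2-|Q|^2=|\Delta|^2-2\operatorname{Re}\bigl(Qe^{-\tau s}\overline\Delta\bigr).$$
Since $\Delta=(-1)^nwF$ on the imaginary axis, we obtain
$$w=\frac1{|F|^2}+2(-1)^n\operatorname{Re}\frac{Qe^{-\tau s}}F.\tag{5.3}$$
Let $f\in C_c^\infty(0,\tau)$ be such that its Laplace transform $\widetilde f$ is divisible by $p$. This imposes $\kappa$ linear conditions. The function
$$s\longmapsto\widetilde f(s)\,\overline{\widetilde f(-\overline s)}\,e^{-\tau s}\,\frac{Q(s)}{F(s)}$$
is holomorphic on $\operatorname{Re}s\ge0$ and decays there faster than any power of $|s|$. By Cauchy's theorem, its integral over the imaginary axis is zero. Hence (5.3) gives
$$q(f)=\frac1{2\pi}\int_{\mathbb R}\frac{|\widehat f(\xi)|^2}{|F(i\xi)|^2}\,d\xi\ge0 .$$
As $C_c^\infty(0,\tau)$ is dense in $H_0^n(0,\tau)$, it follows that $\iota\le\kappa$. This proves (b).

*Step 4: Proof of (c).* Let $\nu(\tau)=\min q(f)/\|f\|_{L^2}^2$ be the lowest eigenvalue of $L$. It is continuous in $\tau$ by rescaling, nonincreasing by extension by zero, and positive for small $\tau$ by Poincaré's inequality. By (a), $\tau_*$ is its first zero. By (b), the assigned roots are dominant exactly when $\nu(\tau)>0$, that is, when $\tau<\tau_*$.

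If $w\ge0$, then $q(f)>0$ for $f\neq0$, so $\tau_*=+\infty$. If $w(\xi_0)<0$, take $f(t)=\chi(t/\tau)e^{i\xi_0t}$ with $\chi\in C_c^\infty(0,1)$ nonzero. Then $q(f)/\|f\|^2_{L^2}\to w(\xi_0)$ as $\tau\to+\infty$, so $\tau_*<+\infty$. ∎

## 6. Examples and applications

**Example 6.1.** For the equation
$$y^{(n)}(t)+\sum_{j<n}a_jy^{(j)}(t)+\sum_{k=1}^\ell b_k\,y(t-\tau_k)=0,$$
we have $a=n+1$ and $b=\ell$. If $\ell\le n+1$, assigning any $n+\ell$ negative real roots makes the equation exponentially stable for all delays, with spectral abscissa $s_1$. If $\ell\ge n+2$ and $n\ge1$, MID fails for clustered delays and holds for sufficiently separated ones. This applies to the three-delay equation of [1, Section 5.5].

**Example 6.2.** The characteristic function of a planar system $y'(t)=A_0y(t)+A_1y(t-\tau)$ has the form (1.1) with $(d_0,d_1,d_2)=(2,1,0)$, so that $a=b=3$. If it has five real roots $s_1\ge\dots\ge s_5$, then all its other roots satisfy $\operatorname{Re}s<(2s_1+s_2+s_3)/4$.

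**Example 6.3.** The first example of [1, Section 5.3] has $(d_0,d_1)=(3,2)$ and real roots $2,1,1,0,0,0$. It shows that a triple root need not be dominant. By Theorem 2.1, the simple root $2$ is dominant, and all nonreal roots satisfy $\operatorname{Re}s<6/5$.

## 7. Open problems and perspectives

The condition $a\ge b$ is optimal, but we do not claim that the bound $\sigma$ is. When $a<b$, the exact set of delays for which dominance holds remains unknown: Theorem 2.1(c) and Proposition 2.2 describe only two extreme regimes. For complex roots, Section 5 relies on the identity $|P|^2-|Q|^2=w$, and we have no substitute for it when there are several delays or when $d_1\ne d_0-1$.
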